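\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*\mr{\mathbb{R}}
\newcommand*\mz{\mathbb{Z}}
\newcommand*\mt{\mathbb{T}}
\newcommand*\mc{\mathbb{C}}
\newcommand*\me{\mathbb{E}}
\newcommand*\mpr{\mathbb{P}}
\newcommand*\cF{\mathcal{F}}
\newcommand*\cG{\mathcal{G}}
\newcommand*\ve{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Two-sided Hardy's inequality]
{Two-sided Hardy's inequality and uniform convergence of Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\begin{abstract}
The two-sided Hardy inequality with constant one in front of the negative coefficients is disproved: for trigonometric polynomials of degree $N$ and unit $L^1$ norm, the sum $\sum_{n\geq1}(|\hat f(n)|-|\hat f(-n)|)/n$ can exceed $c(\log\log\log N)^{1/2}$. We also show that the inequality becomes true when the modulus is replaced by any function of class $C^s$, $s>3/2$. In the same way we prove that every $C^2$ function maps absolutely convergent Fourier series to uniformly convergent ones, whereas the modulus and some $C^1$ functions do not.
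\end{abstract}

\maketitle

\section{Introduction}
Hardy's inequality asserts that
\begin{equation*}
\sum_{n=1}^{\infty}\frac{|\hat f(n)|}{n}\lesssim \Vert f\Vert_{1}
\end{equation*}
for every $f\in L^1(\mt)$ without negative frequencies. Kanjin \cite{Kanjin} found its counterparts for Hermite and Laguerre expansions. Plewa \cite{Plewa} treated Laguerre functions of Hermite type, and showed that on $L^1$ the inequality survives only if the exponent in the denominator is raised.

On the circle there is another way of passing to $L^1$, which keeps the exponent. After the Littlewood conjecture was proved by Konyagin \cite{Konyagin} and by McGehee, Pigno and Smith \cite{MPS}, it was asked whether
\begin{equation}\label{two_sided}
\sum_{n=1}^{\infty}\frac{|\hat f(n)|}{n}\leq C\Vert f\Vert_{1}+C'\sum_{n=1}^{\infty}\frac{|\hat f(-n)|}{n},\qquad f\in L^1(\mt);
\end{equation}
see \cite{Klemes, Sababheh2}. Klemes \cite{Klemes} obtained a version with quadratic means over lacunary blocks on both sides. Further evidence comes from the inequality
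\begin{equation}\label{two_sided_p}
\sum_{n=1}^{\infty}\frac{|\hat f(n)|^p}{n}\leq C_p\Vert f\Vert_{1}^p+\sum_{n=1}^{\infty}\frac{|\hat f(-n)|^p}{n},
\end{equation}
which is known for $p=2$ (see \cite[(1.2)]{Sababheh1}). It holds for every even $p$, since $|\hat f|^p$ is then the transform of an integrable function and the partial sums of $\sum n^{-1}\sin nx$ are uniformly bounded. Fej\'er kernels show that the constant one in front of the last sum cannot be lowered.

In this paper we study \eqref{two_sided_p} when no such algebraic reason is available. Theorem \ref{negative_thm} says that it is false for $p=1$, that is, \eqref{two_sided} fails with $C'=1$, however large $C$ is. Theorem \ref{positive_thm} says that it is true for all $p>3/2$, and that $|z|^p$ may be replaced by any function $F(z)$ of class $C^s$, $s>3/2$.

Both results have counterparts in the symbolic calculus of the Wiener algebra $A(\mt)$. By the theorems of Wiener--L\'evy and Katznelson, the functions $F$ that map the real elements of $A(\mt)$ into $A(\mt)$ are exactly the analytic ones; in particular $|g|$ need not belong to $A(\mt)$ when $g$ does (see \cite[Chapter VI]{Kahane}). One may ask only that $F\circ g$ belong to the space $U(\mt)$ of uniformly convergent Fourier series. By an example of Salem this space is not even an algebra (see \cite{Lebedev}). Nevertheless, we prove in Theorem \ref{wiener_thm} that every $F\in C^s$, $s>3/2$, maps $A(\mt)$ into $U(\mt)$. On the other hand, there is a real $g\in A(\mt)$ for which the Fourier series of $|g|$ diverges at a point. Thus two continuous derivatives suffice and, as we shall see, one does not. To our knowledge both statements are new. They carry over to Laguerre expansions by equiconvergence.

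Two questions are not settled here. We do not decide whether \eqref{two_sided} holds with some $C'>1$, and our results leave out the range $1<s\leq 3/2$.

The counterexample is built by iteration. At each step we replace a polynomial by a short sum of bumps, using Maurey's sampling argument (see \cite{Pisier}), and attach to each bump new positive frequencies at a scale of its own. As in the complex Riesz products of Salem and Zygmund, a perturbation of size $\eta$ increases the norm only by a multiple of $\eta^2$.

The positive results also start from sampling. A sample of $r$ frequencies produces only $O(r\log r)$ dyadic scales, but the precision $1/t$ calls for $r\simeq t^2$, which would lead to $s>2$. To reach $r\simeq t^{3/2}$ we use the Kahn--Kalai conjecture, proved by Park and Pham \cite{ParkPham}, and an estimate for complex probabilities modelled on H{\aa}stad's switching lemma \cite{Hastad}.

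\subsection*{Notation}
The circle $\mt=\mr/2\pi\mz$ carries the normalized Lebesgue measure, and $S_Nu$ is the $N$-th symmetric partial sum of the Fourier series of $u$. We identify $\mc$ with $\mr^2$, and for $\tau\in\mc^2$, $z\in\mc$ we put $\tau\cdot z=\tau_1\operatorname{Re}z+\tau_2\operatorname{Im}z$. We write $[M]=\{1,\ldots,M\}$, and $|S|$ is the cardinality of a finite set $S$. The notation $X\lesssim Y$ means $X\leq CY$, where $C$ is absolute or depends only on a fixed function $F\in C^s$ and on $s$.

\section{Preliminaries}
The {\it Fej\'er kernels}
$$K_m(x)=\sum_{|k|<m}\Big(1-\frac{|k|}{m}\Big)e^{ikx}$$
are non-negative, have integral one, and satisfy $\sum_k \hat K_m(k)=m$. For a trigonometric polynomial $f$ we put
$$D(f)=\sum_{n\neq0}\frac{|\hat f(n)|}{n},\qquad [f]=\sum_{n\neq0}\frac{|\hat f(n)|}{|n|}.$$
Clearly $|D(f)-D(h)|\leq[f-h]$, and $D$ is additive on polynomials with disjoint spectra. Let
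$$\Delta(N)=\max\{D(f)\colon \Vert f\Vert_1=1,\ \deg f\leq N\}.$$
This is a non-decreasing function of $N$, and $\Delta(1)\geq1$.

The spaces $A(\mt)$ and $U(\mt)$ are Banach spaces with the norms $\Vert g\Vert_A=\sum_n|\hat g(n)|$ and $\Vert g\Vert_U=\sup_N\Vert S_Ng\Vert_\infty$. The space $A(\mr)$ consists of the Fourier transforms of integrable functions. If $g\in A(\mr)$ is supported in $[-1,1]$, then its periodic extension satisfies $\Vert g\Vert_A\lesssim\Vert g\Vert_{A(\mr)}$.

For $1<s<2$ we write $F\in C^s$ if $F\colon\mr^2\to\mc$ has a gradient that is locally H\"older continuous of order $s-1$. We shall use only the values of $F$ in the unit disk, so we may assume that $F$ has compact support. The Littlewood--Paley decomposition then gives $F=\sum_{m\geq1}F_m$, where
\begin{equation}\label{LP}
F_m(z)=\int_{[-2^m,2^m]^2}\phi_m(\tau)e^{i\tau\cdot z}\,d\tau,\qquad \Vert F_m\Vert_\infty\lesssim 2^{-ms},\qquad \Vert\phi_m\Vert_{L^1}\lesssim 4^m.
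\end{equation}
Each $F_m$ is an entire function of $\operatorname{Re}z$ and $\operatorname{Im}z$. Hence it maps Fourier transforms of finite measures to Fourier transforms of finite measures, and $A(\mt)$ to $A(\mt)$.

We fix a smooth odd function $\psi$, supported in $\{1\leq|\omega|\leq4\}$, such that $\sum_{j\in\mz}\psi(2^{-j}\omega)=\sgn\omega$. Let $k$ be the odd Schwartz function with $\int k(\xi)e^{i\omega\xi}\,d\xi=\psi(\omega)$, and put $k_j(\xi)=2^jk(2^j\xi)$. Then
\begin{equation}\label{kernel}
\sum_{j\in\mz}k_j(\xi)=\frac{1}{i\pi\xi},\qquad |k_j(\xi)|\lesssim\min(2^j,2^{-j}\xi^{-2}),\qquad \xi\neq0.
\end{equation}

A family $\cF$ of subsets of $[M]$ is {\it increasing} if it is closed under taking supersets. By $\langle\cG\rangle$ we denote the family of all sets containing a member of $\cG$, and we say that $\cG$ {\it covers} $\cF$ if $\cF\subset\langle\cG\rangle$. The symbols $\mpr_q$ and $\me_q$ refer to the random set $S\subset[M]$ that contains each element independently with probability $q$. We shall use the theorem of Park and Pham in the following form.

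\begin{thm}[\cite{ParkPham}]\label{PP}
There is an absolute constant $K\geq4$ with the following property. If $\cF$ is increasing, its minimal members have at most $L$ elements, $L\geq2$, and $\mpr_q(\cF)\leq1/2$, then $\cF$ has a cover $\cG$ with
$$\sum_{G\in\cG}\Big(\frac{q}{K\log L}\Big)^{|G|}\leq\frac12.$$
\end{thm}

\section{Dyadic estimates}\label{section_dyadic}
In this section $\Vert\omega\Vert$ stands either for $|\omega|$ or for the distance from $\omega$ to $2\pi\mz$. We fix $a\in\mr$ and put
$$E_j=\{\omega\in\mr\colon 2^j\leq\Vert\omega-a\Vert\leq2^{j+2}\},\qquad j\in\mz.$$
The first lemma is the usual count of dissociated elements.

\begin{lm}\label{scales}
For any $\omega_1,\ldots,\omega_n\in\mr$, the set $\Omega$ of the sums $\sum_l\ve_l\omega_l$, $\ve_l\in\{-1,0,1\}$, meets at most $C(n+1)\log(n+2)$ of the sets $E_j$.
\end{lm}
\begin{proof}
Among the indices in question we can select at least a quarter, say $j_1<\ldots<j_J$, with gaps at least $4$. Choose $y_i\in\Omega\cap E_{j_i}$. Then $\Vert y_{i+1}-a\Vert\geq4\Vert y_i-a\Vert>0$, so by the triangle inequality the $2^J$ subset sums of the numbers $y_i-a$ are distinct. Each of them has the form $m_0a+\sum_l m_l\omega_l$ with integers $|m_l|\leq J$. Hence $2^J\leq(2J+1)^{n+1}$, and the claim follows.
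\end{proof}

We need a version of Theorem \ref{PP} that is linear in the probability.

\begin{lm}\label{cover}
Let $1/M\leq q\leq1/2$, $L=\lceil2qM\rceil$ and $\rho=q/(K\log L)$. If $\cF$ is increasing and $\eta=\mpr_q(\cF)\leq1/2$, then $\cF$ has a cover $\cG$ with $\sum_{G\in\cG}\rho^{|G|}\leq3\eta$.
\end{lm}
\begin{proof}
We may assume that $\eta>0$. Let $\cF_0$ be the increasing family generated by the minimal members of $\cF$ with at most $L$ elements. Take $n=\lfloor1/(2\eta)\rfloor\geq1/(4\eta)$ disjoint copies of $[M]$, and consider the sets whose trace on some copy belongs to $\cF_0$. This family has probability at most $1/2$, so Theorem \ref{PP} provides a cover of it, which does not contain the empty set. For each copy, the members of the cover lying in that copy cover $\cF_0$. Hence $\cF_0$ has a cover with $\sum\rho^{|G|}\leq1/(2n)\leq2\eta$.

We add to it all minimal members $G$ of $\cF$ with $|G|>L$. Since $\rho\leq q/e$ and $e^{-L}\leq(1-q)^M$, each of them satisfies $\rho^{|G|}\leq q^{|G|}(1-q)^M\leq\mpr_q(S=G)$. Together they contribute at most $\eta$.
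\end{proof}

For a family $\cG$ of subsets of $[M]$ and $y\in\mc^M$ we define
$$P_{\cG}(y)=\sum_{S\in\langle\cG\rangle}\ \prod_{l\in S}y_l\prod_{l\notin S}(1-y_l).$$

\begin{lm}\label{complex}
Let $w\geq1$ and let all members of $\cG$ have at most $w$ elements. If $|y_l-1|\leq1/(2w)$ for all $l$, then
$$|P_{\cG}(\theta y)|\leq2\,\mpr_\theta(\langle\cG\rangle),\qquad 0\leq\theta\leq1.$$
\end{lm}
\begin{proof}
We first show by induction on $M$ that $|1-P_{\cG}(y)|\leq1$. This is clear if $\cG$ is empty or contains the empty set. Otherwise we may assume that $[n]\in\cG$, where $1\leq n\leq w$. Every $S\notin\langle\cG\rangle$ omits an element of $[n]$. Sorting by the first omitted element we get
$$1-P_{\cG}(y)=\sum_{l=1}^n y_1\cdots y_{l-1}(1-y_l)\big(1-P_{\cG_l}(y_{l+1},\ldots,y_M)\big),$$
where $\cG_l=\{G\setminus[l]\colon G\in\cG,\ l\notin G\}$. By the inductive hypothesis the modulus of this sum is at most $(1+1/(2w))^n-1<1$.

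Since $P_{\cG}$ is affine in each variable, $P_{\cG}(\theta y)=\me_\theta P_{\cG}(y\mathbf{1}_S)$. Moreover, $P_{\cG}(y\mathbf{1}_S)=P_{\cG_S}(y)$, where $\cG_S=\{G\in\cG\colon G\subset S\}$. This quantity vanishes if $S\notin\langle\cG\rangle$, and has modulus at most $2$ otherwise.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{g_def}
g(\xi)=\int_{\mr} e^{i\omega\xi}\,d\mu(\omega),\qquad \Vert\mu\Vert\leq1,
\end{equation}
and that $\kappa_j$, $j\in\mz$, are complex measures on $\mr$ satisfying
\begin{equation}\label{kappa_def}
\Vert\kappa_j\Vert\lesssim1,\qquad \int_{\mr} e^{i\omega\xi}\,d\kappa_j(\xi)=0\quad\text{for }\omega\notin E_j.
\end{equation}

\begin{prop}\label{band_limited}
Let $t\geq2$ and $F(z)=\int_{[-t,t]^2}\phi(\tau)e^{i\tau\cdot z}\,d\tau$, where $\phi\in L^1$. Then, with an absolute constant,
$$\sum_{j\in\mz}\Big|\int_{\mr} F(g)\,d\kappa_j\Big|\lesssim t^{3/2}(\log t)^2\big(\Vert F\Vert_\infty+e^{-\sqrt t}\,\Vert\phi\Vert_{L^1}\big).$$
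\end{prop}
\begin{proof}
It suffices to let $j$ run over a fixed finite set. Write $g(\xi)$ as the expectation of $\sigma e^{i\omega\xi}$, where $(\sigma,\omega)$ is a random pair with $|\sigma|\leq1$. At each $\xi$, the average of $M$ independent copies differs from $g(\xi)$ by at most $M^{-1/2}$ in the mean. Hence there are functions
$$g_M=\frac1M\sum_{l=1}^M c_l,\qquad c_l(\xi)=\sigma_le^{i\omega_l\xi},\qquad |\sigma_l|\leq1,$$
such that $\sum_j\int|g-g_M|\,d|\kappa_j|\to0$ as $M\to\infty$. Put
$$\Phi_\tau(\xi)=\prod_{l=1}^M\Big(1+\frac{i\tau\cdot c_l(\xi)}{M}\Big),\qquad \tau\in Q=\{\tau\in\mc^2\colon|\tau_1|,|\tau_2|\leq2t\}.$$
For $\tau\in Q$ we have $|\tau\cdot c_l|\leq3t$, so for large $M$
\begin{equation}\label{Phi_exp}
\Phi_\tau(\xi)=e^{i\tau\cdot g_M(\xi)}\big(1+O(t^2/M)\big).
\end{equation}
Since $F$ is a Lipschitz function, the numbers
$$I_j=\int_{[-t,t]^2}\phi(\tau)\int_{\mr}\Phi_\tau\,d\kappa_j\,d\tau$$
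tend to $\int F(g)\,d\kappa_j$. We are reduced to estimating $\sum_j|I_j|$ for large $M$.

Let $\Omega(S)$ be the set of Lemma \ref{scales} associated with $\{\omega_l\}_{l\in S}$, and let
$$\cF_j=\{S\subset[M]\colon\Omega(S)\cap E_j\neq\emptyset\}.$$
This is an increasing family. We set
$$w=\sqrt t,\qquad r=6t^{3/2},\qquad \theta=r/M,\qquad q=A\theta\log t,\qquad \eta_j=\mpr_q(\cF_j).$$
The absolute constant $A$ is chosen so large that the number $\rho$ in Lemma \ref{cover} satisfies $\rho\geq8\theta$. This is possible because $qM=6At^{3/2}\log t$. By Lemma \ref{scales},
$$\sum_j\eta_j\lesssim\me_q\big((|S|+1)\log(|S|+2)\big)\lesssim qM\log(qM)\lesssim t^{3/2}(\log t)^2.$$
Therefore it remains to verify that
\begin{equation}\label{claim}
|I_j|\lesssim\eta_j\big(\Vert F\Vert_\infty+e^{-\sqrt t}\,\Vert\phi\Vert_{L^1}\big).
\end{equation}
If $\eta_j>1/2$, then for large $M$ this is immediate from \eqref{Phi_exp}. Assume that $\eta_j\leq1/2$. Let $\cG$ be the cover of $\cF_j$ given by Lemma \ref{cover}, and let $\cG'$ consist of its members with at most $w$ elements.

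Denote $z_l=i\tau\cdot c_l(\xi)/r$, so that $|z_l|\leq1/(2w)$ for $\tau\in Q$. We have
$$\Phi_\tau(\xi)=\prod_{l=1}^M(1+\theta z_l)=\me_\theta\prod_{l\in S}(1+z_l).$$
The last product is a linear combination of the functions $e^{i\omega\xi}$, $\omega\in\Omega(S)$. By \eqref{kappa_def} its integral against $\kappa_j$ vanishes unless $S\in\cF_j$. Thus, in the definition of $I_j$ we may replace $\Phi_\tau$ by $X_\tau+Y_\tau$, where
$$X_\tau=\me_\theta\Big(\mathbf{1}_{\langle\cG'\rangle}(S)\prod_{l\in S}(1+z_l)\Big),\qquad Y_\tau=\me_\theta\Big(\mathbf{1}_{\langle\cG\rangle\setminus\langle\cG'\rangle}(S)\prod_{l\in S}(1+z_l)\Big).$$

For $\tau\in[-t,t]^2$ the numbers $z_l$ are purely imaginary, and so $|1+z_l|\leq1+t^2/r^2\leq2$. Consequently,
\begin{align*}
|Y_\tau(\xi)|&\leq\sum_{G\in\cG\setminus\cG'}\me_\theta\Big(\mathbf{1}_{\{G\subset S\}}(1+t^2/r^2)^{|S|}\Big)\leq e^{t^2/r}\sum_{G\in\cG\setminus\cG'}(2\theta)^{|G|}\\
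&\leq e^{\sqrt t/6}\,4^{-\sqrt t}\sum_{G\in\cG}\rho^{|G|}\leq3\eta_je^{-\sqrt t}.
\end{align*}
This gives the second term in \eqref{claim}.

To treat $X_\tau$ we take $\tau\in Q$ and put $y_l=(1+z_l)/(1+\theta z_l)$. Then
$$1-\theta y_l=\frac{1-\theta}{1+\theta z_l},\qquad |y_l-1|=\frac{(1-\theta)|z_l|}{|1+\theta z_l|}\leq\frac1{2w}.$$
The first relation shows that
$$X_\tau=\sum_{S\in\langle\cG'\rangle}\ \prod_{l\in S}\theta(1+z_l)\prod_{l\notin S}(1-\theta)=\Phi_\tau\,P_{\cG'}(\theta y).$$
The second one and Lemma \ref{complex} yield $|P_{\cG'}(\theta y)|\leq2\sum_{G\in\cG}\theta^{|G|}\leq6\eta_j$. In view of \eqref{Phi_exp}, for every $\xi$ the entire function
$$\tau\mapsto e^{-i\tau\cdot g_M(\xi)}X_\tau(\xi)=\sum_\beta b_\beta(\xi)\tau^\beta$$
is $O(\eta_j)$ on $Q$. Hence $|b_\beta(\xi)|\lesssim\eta_j(2t)^{-|\beta|}$. Using Bernstein's inequality $\Vert\partial^\beta F\Vert_\infty\leq t^{|\beta|}\Vert F\Vert_\infty$ we obtain
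$$\Big|\int_{[-t,t]^2}\phi(\tau)X_\tau(\xi)\,d\tau\Big|\leq\sum_\beta|b_\beta(\xi)|\,\big|(\partial^\beta F)(g_M(\xi))\big|\lesssim\eta_j\Vert F\Vert_\infty.$$
Integration against $|\kappa_j|$ completes the proof of \eqref{claim}.
\end{proof}

\begin{cor}\label{dyadic_cor}
Let $F\in C^s$, $3/2<s<2$, and let $F_m$ be as in \eqref{LP}. Then
$$\sum_{j\in\mz}\Big|\int_{\mr}F_m(g)\,d\kappa_j\Big|\lesssim\gamma_m:=m^2\,2^{-m(s-3/2)},\qquad m\geq1,$$
uniformly in $a$ and in $g$, $\kappa_j$ satisfying \eqref{g_def} and \eqref{kappa_def}.
\end{cor}
\begin{proof}
Apply Proposition \ref{band_limited} with $t=2^m$.
\end{proof}

\section{Main results}
We begin with the positive result.

\begin{thm}\label{positive_thm}
Let $F\in C^s$, $s>3/2$. Then the series
\begin{equation}\label{series}
\sum_{n=1}^{\infty}\frac{F(\hat f(n))-F(\hat f(-n))}{n}
\end{equation}
converges, and its partial sums are bounded uniformly in $f\in L^1(\mt)$ with $\Vert f\Vert_1\leq1$. In particular, \eqref{two_sided_p} holds for every $p>3/2$.
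\end{thm}
\begin{proof}
We may assume that $s<2$. The function $g(\xi)=(2\pi)^{-1}\int_{-\pi}^{\pi}f(x)e^{-ix\xi}\,dx$ has the form \eqref{g_def}, and $g(n)=\hat f(n)$. Put $\kappa_j=\sum_{n\in\mz}k_j(n)\delta_n$ for $j\leq-1$, and $\kappa_j=0$ otherwise. For $j\leq-1$ the Poisson summation formula gives
$$\int_{\mr} e^{i\omega\xi}\,d\kappa_j(\xi)=\sum_{l\in\mz}\psi\big(2^{-j}(\omega+2\pi l)\big).$$
Since $2^{j+2}<\pi$, condition \eqref{kappa_def} holds with $a=0$ and with $\Vert\omega\Vert$ being the distance to $2\pi\mz$.

Let $2^J\leq N<2^{J+1}$. By \eqref{kernel}, the sum $i\pi\sum_{j=-J}^{-1}k_j(n)$ equals $1/n+O(n^{-2}+N^{-1})$ for $0<|n|\leq N$, is $O(Nn^{-2})$ for $|n|>N$, and vanishes for $n=0$. These errors have a bounded sum. Thus Corollary \ref{dyadic_cor} implies
$$\Big|\sum_{0<|n|\leq N}\frac{F_m(\hat f(n))}{n}\Big|\lesssim\gamma_m+\Vert F_m\Vert_\infty\lesssim\gamma_m.$$
For each $m$ these sums have a limit as $N\to\infty$, because $F_m(g)$ is the Fourier transform of a finite measure and $\sum n^{-1}\sin n\omega$ converges boundedly. As $\sum_m\gamma_m<\infty$, the first claim follows. The second one is the case $F(z)=|z|^p$, combined with homogeneity.
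\end{proof}

We pass to $p=1$. The inductive step of the construction is the following.

\begin{prop}\label{step}
For all integers $\nu\geq3$ we have
$$\Delta\big(2^{\nu^5}\big)\geq\Big(\Delta(2^\nu)^2+\frac1{144}\Big)^{1/2}-\frac C\nu.$$
\end{prop}
\begin{proof}
Let $N=2^\nu$, $m=N^2$ and $J=\nu^4$. Take $f$ with $\deg f\leq N$, $\Vert f\Vert_1=1$ and $D(f)=\Delta(N)$. Choose $x_1,\ldots,x_J\in\mt$ independently with the density $|f|$, and put
$$\sigma_j=\frac{f(x_j)}{|f(x_j)|},\qquad \alpha(n)=\frac1J\sum_{j=1}^J\sigma_je^{-inx_j}.$$
The variable $\alpha(n)$ has mean $\hat f(n)$ and variance at most $1/J$. Hence the points can be fixed so that
$$\sum_{0<|n|<m}\frac{|\alpha(n)-\hat f(n)|}{|n|}\lesssim\frac{\log m}{\sqrt J}\lesssim\frac1\nu.$$
Let $h_j(x)=J^{-1}\sigma_jK_m(x-x_j)$ and $h=\sum_jh_j$. Since $\hat h=\alpha\hat K_m$, we get $[h-f]\lesssim1/\nu+N/m\lesssim1/\nu$. Therefore
\begin{equation}\label{h_estimates}
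|D(h)-\Delta(N)|\lesssim\frac1\nu,\qquad \frac1m\sum_{0<|n|<m}|\hat h(n)|\leq\frac{2N}m+[h-f]\lesssim\frac1\nu.
\end{equation}

Now we define
$$u(x)=\sum_{j=1}^Jh_j(x)K_{4^j}(4mx),\qquad v(x)=\sum_{j=1}^Jh_j(x)K_{4^j}(4mx)e^{i\lambda_jx},$$
where $\lambda_j=8m\,4^j+2m$, and we consider $u+\eta v$ for $\eta>0$.

The spectrum of the $j$-th term of $u$ consists of the numbers $n+4ml$, where $|n|<m$ and $|l|<4^j$. That of the $j$-th term of $v$ consists of the numbers $n+2m+4ml$, where $|n|<m$ and $4^j<l<3\cdot4^j$. Thus $u$ and the $J$ terms of $v$ have pairwise disjoint spectra. Moreover, the frequencies of the $j$-th term of $v$ lie in $(0,12m\,4^j)$, and the moduli of its coefficients add up to $m4^j/J$. It follows that
\begin{equation}\label{gain}
D(u+\eta v)=D(u)+\eta D(v)\geq D(u)+\frac{\eta}{12},
\end{equation}
and that $\deg(u+\eta v)\leq12m\,4^J\leq2^{\nu^5}$.

The function $W_j(x)=K_m(x-x_j)K_{4^j}(4mx)$ is a probability density, and $\pm\lambda_j$ are not in its spectrum. Hence, by the Cauchy--Schwarz inequality,
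\begin{equation}\label{cost}
\Vert u+\eta v\Vert_1\leq\frac1J\sum_{j=1}^J\int_{\mt}W_j(x)\,\big|1+\eta e^{i\lambda_jx}\big|\,\frac{dx}{2\pi}\leq(1+\eta^2)^{1/2}.
\end{equation}

It remains to compare $D(u)$ with $D(h)$. For $|n|<m$ we have
$$\hat u(n\pm4ml)=b_l(n):=\sum_{j=1}^J\hat h_j(n)\hat K_{4^j}(l),\qquad l\geq0.$$
Here $b_0=\hat h$, and
$$|b_l(n)-\hat h(n)|\leq\frac1J\sum_{j=1}^J\min(1,4^{-j}l)\leq\frac{\sqrt l}{J}.$$
Pairing $l$ with $-l$ and using \eqref{h_estimates} we obtain
\begin{align*}
|D(u)-D(h)|&\leq\sum_{l=1}^\infty\ \sum_{0<|n|<m}|b_l(n)|\,\Big|\frac1{n+4ml}+\frac1{n-4ml}\Big|\\
&\leq\sum_{l=1}^\infty\frac1{l^2m}\sum_{0<|n|<m}\Big(|\hat h(n)|+\frac{\sqrt l}J\Big)\lesssim\frac1\nu.
\end{align*}
Together with \eqref{h_estimates}, \eqref{gain} and \eqref{cost} this gives
$$(1+\eta^2)^{1/2}\,\Delta\big(2^{\nu^5}\big)\geq\Delta(N)+\frac\eta{12}-\frac C\nu.$$
The choice $\eta=1/(12\Delta(N))$ yields the claim.
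\end{proof}

\begin{thm}\label{negative_thm}
For large $N$ we have
$$\Delta(N)\gtrsim(\log\log\log N)^{1/2}.$$
In particular, \eqref{two_sided} with $C'=1$ is false for every $C$. Moreover, there is $f\in L^1(\mt)$ such that
\begin{equation}\label{divergence}
\limsup_{N\to\infty}\ \sum_{n=1}^N\frac{|\hat f(n)|-|\hat f(-n)|}{n}=\infty.
\end{equation}
\end{thm}
\begin{proof}
Let $\nu_r=3^{5^r}$. The map $x\mapsto(x^2+1/144)^{1/2}$ is increasing and $1$-Lipschitz on $[0,\infty)$, and it sends $\sqrt r/12$ to $\sqrt{r+1}/12$. By Proposition \ref{step} and induction,
$$\Delta(2^{\nu_r})\geq\frac{\sqrt r}{12}-C\sum_{0\leq i<r}\frac1{\nu_i}.$$
The last sum is bounded, and $\log\log\log2^{\nu_r}=r\log5+O(1)$ for $r\geq1$. This proves the lower bound.

For a fixed $N$, subtracting a de la Vall\'ee Poussin mean from a polynomial of unit norm removes the frequencies $|n|\leq N$. The resulting polynomial has norm at most $4$, and the value of $D$ changes by $O(\log(N+2))$. Since $\Delta$ is unbounded, we can therefore find integers $N_0<N_1<\ldots$ and polynomials $f_r$, with spectra in $\{N_{r-1}<|n|\leq N_r\}$, such that $\Vert f_r\Vert_1\leq4$ and $D(f_r)\geq2^r$. The function $f=\sum_{r\geq1}2^{-r}f_r$ satisfies \eqref{divergence}.
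\end{proof}

\section{Wiener algebra result}
In this section the roles of the two variables are interchanged: the Fourier transform is now a function on the circle, and the sum \eqref{series} is replaced by Dirichlet's integral.

\begin{thm}\label{wiener_thm}
If $F\in C^s$, $s>3/2$, and $g\in A(\mt)$, then the Fourier series of $F\circ g$ converges uniformly. On the other hand, there is a real function $g\in A(\mt)$, supported in $[-1,1]$, such that
\begin{equation}\label{modulus_divergence}
\limsup_{N\to\infty}S_N(|g|)(0)=\infty.
\end{equation}
For the same $g$ and some $F\in C^1(\mr)$, the partial sums $S_N(F\circ g)(0)$ are unbounded.
\end{thm}
\begin{proof}
In the first part we may assume that $s<2$ and, after dilating $F$, that $\Vert g\Vert_A\leq1$. Then $g$, regarded as a function on $\mr$, has the form \eqref{g_def}. For $a\in\mr$ the measures $d\kappa_j=k_j(\xi)e^{-ia\xi}\,d\xi$ satisfy \eqref{kappa_def} with $\Vert\omega\Vert=|\omega|$. The function $u_m=F_m\circ g$ belongs to $A(\mt)$, so
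$$\sum_{n\in\mz}\sgn(n-a)\,\hat u_m(n)=\sum_{j\in\mz}\int_{\mr}u_m\,d\kappa_j=O(\gamma_m)$$
by Corollary \ref{dyadic_cor}. Taking $a=\pm(N+1/2)$ and subtracting, we get $|S_Nu_m(0)|\lesssim\gamma_m$. The same applies to all translates of $g$, and hence $\Vert u_m\Vert_U\lesssim\gamma_m$. Thus the series $F\circ g=\sum_mu_m$ converges in $U(\mt)$.

We pass to \eqref{modulus_divergence}. Let $f$ be a trigonometric polynomial with $\Vert f\Vert_1=1$. Put $\Lambda(\xi)=\max(0,1-2|\xi|)$ and
$$G(\xi)=\sum_{n\neq0}\hat f(n)\Lambda(\xi-n).$$
We have
$$\Big|\int_{\mr}G(\xi)e^{ix\xi}\,d\xi\Big|\lesssim\frac{|f(x)-\hat f(0)|}{1+x^2},$$
so $\Vert G\Vert_{A(\mr)}\lesssim1$. The translates of $\Lambda$ do not overlap, and therefore
$$\lim_{\lambda\to\infty}\int_{\mr}\big|\operatorname{Re}\big(e^{i\lambda\xi}G(\xi)\big)\big|\,\frac{d\xi}{\xi}=\frac2\pi\int_{\mr}|G(\xi)|\,\frac{d\xi}{\xi}=\frac1\pi D(f)+O(1).$$
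Both the norm in $A(\mr)$ and the measure $d\xi/\xi$ are invariant under dilations. Hence, by Theorem \ref{negative_thm}, for every $B>0$ and $0<\delta\leq1$ there is a real $h\in A(\mt)$, with compact support in $\{0<|\xi|<\delta\}$, such that
\begin{equation}\label{block}
\Vert h\Vert_A\leq1,\qquad \int_{-\pi}^{\pi}|h(\xi)|\,\frac{d\xi}{\xi}>B.
\end{equation}

We shall take
$$g=\sum_{r=1}^\infty g_r,\qquad g_r(\xi)=2^{-r}(1+\sin N_r\xi)\,h_r(\xi),$$
where $h_r$ satisfies \eqref{block} with $B=4^r$ and $\delta=\delta_r$. The parameters are chosen inductively, starting from $\delta_1=1$. Suppose that $g_1,\ldots,g_{r-1}$ and $h_r$ are fixed. By the Riemann--Lebesgue lemma, as $N_r\to\infty$,
\begin{equation}\label{RL}
\int_{-\pi}^{\pi}\sum_{i=1}^r|g_i(\xi)|\,\frac{\sin N_r\xi}{\xi}\,d\xi\longrightarrow2^{-r-1}\int_{-\pi}^{\pi}|h_r(\xi)|\,\frac{d\xi}{\xi}>2^{r-1}.
\end{equation}
We fix an integer $N_r\geq r$ for which the left hand side of \eqref{RL} exceeds $2^{r-1}$. Then we choose $\delta_{r+1}\leq\min(\delta_r,1/N_r)$ so small that $h_1,\ldots,h_r$ vanish on $[-\delta_{r+1},\delta_{r+1}]$.

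The resulting function satisfies $\Vert g\Vert_A\leq2$ and $|g|=\sum_r|g_r|$. The terms $g_i$ with $i>r$ are supported in $|\xi|\leq1/N_r$, and so
$$\int_{-\pi}^{\pi}|g(\xi)|\,\frac{\sin N_r\xi}{\xi}\,d\xi\geq2^{r-1}-4.$$
The last integral differs from $\pi S_{N_r}(|g|)(0)$ by a bounded quantity. This proves \eqref{modulus_divergence}.

Finally, suppose that $S_N(F\circ g)(0)$ is bounded in $N$ for every $F\in C^1[-2,2]$. By the uniform boundedness principle, $|S_N(F\circ g)(0)|\leq C\Vert F\Vert_{C^1}$ with $C$ independent of $N$ and $F$. The functions $(x^2+\ve)^{1/2}$, $0<\ve<1$, are bounded in $C^1[-2,2]$ and converge uniformly to $|x|$ as $\ve\to0$. This contradicts \eqref{modulus_divergence}.
\end{proof}

\begin{rem*}
Let $\{\varphi_k^\alpha\}_{k\geq0}$, $\alpha>-1$, be the Laguerre functions of Hermite type (see \cite{Plewa}), and let $u$ be a continuous function with compact support in $(0,2\pi)$. Szeg\H{o}'s equiconvergence theorem \cite[Theorem 9.1.5]{Szego}, after the substitution $x\mapsto x^2$ and an application of the Riemann--Lebesgue lemma, states that
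$$\sum_{k=0}^n\langle u,\varphi_k^\alpha\rangle\varphi_k^\alpha-S_{\lfloor2\sqrt n\rfloor}u\longrightarrow0$$
locally uniformly on $(0,2\pi)$. The numbers $\lfloor2\sqrt n\rfloor$ take all large integer values, so both parts of Theorem \ref{wiener_thm} carry over. Namely, if $g\in A(\mr)$ has compact support in $(0,2\pi)$, $F\in C^s$ with $s>3/2$, and $F(0)=0$, then the Laguerre series of $F\circ g$ converges locally uniformly on $(0,2\pi)$. For the function from \eqref{modulus_divergence} translated by $\pi$, the Laguerre series of $|g|$ diverges at $\pi$ for every $\alpha$.
\end{rem*}

\end{document}
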